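\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,latexsym}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{{\mathbf R}}
\newcommand{\pf}{\noindent{\bf Proof}. }
\newcommand{\proofend}{$\Box$\bigskip}

\begin{document}
\title{Skew branes on ovaloids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Answering a question of H. Steinhaus, B. Segre \cite{Se} showed in 1968 that a closed space curve need not have two parallel tangent lines, although it must have them if it is drawn on an ellipsoid. Curves without parallel tangents are now known as {\em skew loops}. More generally, a closed $n$-dimensional submanifold of $\R^{n+2}$, no two tangent spaces of which are parallel, is a {\em skew brane}. Two questions have driven the subject: which manifolds occur as skew branes, and which hypersurfaces contain them?

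Let us recall what is known. For curves, Wu \cite{Wu} found skew loops of all knot types, and Ghomi and Solomon \cite{G-S} found them on every closed surface except the ellipsoid. In higher dimensions most results are negative. Non-degenerate quadrics contain no skew branes \cite{Wh,Ta,S-S}, and Lai \cite{Lai} proved that an oriented skew brane has zero Euler characteristic. Tabachnikov and Tyurina \cite{T-T} constructed skew odd-dimensional spheres and a skew torus in $\R^4$ by perturbing symmetric submanifolds, with no ambient hypersurface prescribed. For a related condition in high codimension, see the existence theorem of Harrison \cite{Ha}.

We answer the two questions together for convex hypersurfaces, in every dimension $n\ge 3$. All objects are infinitely smooth. An {\em ovaloid} is a closed convex hypersurface with positive definite second fundamental form. A {\em parallel pair} of a submanifold consists of two distinct points, its {\em ends}, at which the tangent spaces are parallel. As in \cite{T-T}, a submanifold is {\em generic} if its Gauss map is an immersion with transverse self-intersections.

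\begin{theorem}\label{main}
Let $\Sigma\subset\R^{n+2}$, $n\ge3$, be an ovaloid other than an ellipsoid, and let $M^n\subset\Sigma$ be a closed connected embedded hypersurface with Euler characteristic $\chi$. Then $M$ is isotopic in $\Sigma$ to a skew brane if and only if $\chi=0$. More generally, the least number of unordered parallel pairs of a generic hypersurface isotopic to $M$ in $\Sigma$ equals $\chi(\chi-1)/2$.
\end{theorem}

Thus the round sphere contains no skew branes, but after an arbitrarily small local deformation that makes it non-quadric, it contains one in every isotopy class allowed by Lai's theorem. For odd $n$ this means every class. For $n=1$ the statement is the theorem of Ghomi and Solomon for ovaloids. Our proof does not cover $n=2$.

Call the set where the outward normal of an ovaloid makes an acute angle with a given vector a {\em side}. On a side there is a new obstruction, present in odd dimensions as well, and it is the only one.

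\begin{theorem}\label{side}
Let $U$ be a side of an ovaloid in $\R^{n+2}$, $n\ge3$, containing no open piece of a quadric. Let $W\subset U$ be a compact domain with smooth connected boundary $M$. Then $M$ is isotopic in $U$ to a skew brane if and only if either $\chi(W)=0$, or $n$ is odd and $\chi(W)=1$. In these cases the isotopy can be chosen arbitrarily $C^0$-small.
\end{theorem}

Parallel pairs are zeros of a 1-form on $M\times M$, and we count them algebraically in Section \ref{top}. On the sphere this form is exact, and Morse theory forces zeros to exist \cite{Wh,Ta}. In Section \ref{constr} we show that, on any other ovaloid, zeros of opposite signs can be cancelled. The cancellation is a Whitney trick for the Gauss map. Since $M$ has to stay in $\Sigma$, the Whitney arcs must be tangent to a distribution of corank 2, and we derive their existence from the non-vanishing of the cubic form of $\Sigma$.

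A linear counterpart of this phenomenon was conjectured in \cite{T-T}. We prove it in Section \ref{forms}, independently of the rest.

\begin{theorem}\label{oneform}
Let $\alpha$ be a non-closed 1-form on a closed connected manifold with zero Euler characteristic. Then $\alpha+df$ vanishes nowhere for some function $f$.
\end{theorem}

By the reduction given in \cite{T-T}, this implies the other conjecture made there: the cylinder over an ovaloid in $\R^{2k}$ that is not centrally symmetric has a section which is a skew brane.

\section{Topological obstructions on an ovaloid}\label{top}

Let $\nu:\Sigma\to S^{n+1}$ be the outward normal and $h_x(u,v)=d\nu_x(u)\cdot v$ the second fundamental form. The {\em antipode} $x^*$ is defined by $\nu(x^*)=-\nu(x)$. We regard tangent spaces as linear subspaces of $\R^{n+2}$. For $y\ne x,x^*$, set $H(x,y)=T_x\Sigma\cap T_y\Sigma$; this is an $n$-plane.

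\begin{lemma}\label{angle}
There exists $\theta_0>0$ such that, for all distinct $x,y\in\Sigma$, the vector $x-y$ makes an angle of at least $\theta_0$ with $T_x\Sigma\cap T_y\Sigma$.
\end{lemma}

\pf The intersection is orthogonal to $\nu(x)-\nu(y)$. For some positive constants, $(\nu(x)-\nu(y))\cdot(x-y)\ge c|x-y|^2$ and $|\nu(x)-\nu(y)|\le C|x-y|$.
\proofend

Short chords of $M$ are almost tangent to it, so the ends of a parallel pair cannot be close. By compactness, every parallel pair of a hypersurface $C^1$-close to $M$ is close to a parallel pair of $M$.

Consider the following 1-forms on $\Sigma\times\Sigma$:
$$
\omega_1=\nu(y)\cdot dx,\qquad \omega_2=\nu(x)\cdot dy,\qquad \omega=\omega_1+\omega_2.
$$
A pair $(x,y)\in M\times M$ with $y\neq x,x^*$ is parallel if and only if $\omega|_{M\times M}$ vanishes there. Then $T_xM=T_yM=H(x,y)$, and the linearization of $\omega$ is
\begin{equation}\label{J}
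J=\begin{pmatrix}S_1&h_y\\ h_x&S_2\end{pmatrix}.
\end{equation}
The four blocks are symmetric forms on $H(x,y)$. Here $S_1$ is the Hessian at $x$ of the height function on $M$ in the direction $\nu(y)$, and $S_2$ is the Hessian at $y$ of the height function in the direction $\nu(x)$. By changing the 2-jets of $M$ in $\Sigma$, one can make $S_1$ and $S_2$ arbitrary.

The Gauss map of $M$ is an immersion because $h$ is definite, and its self-intersection at $(x,y)$ is transverse exactly when $\det J\ne0$. The sign of $\det J$ is called the {\em sign} of the pair. By the multijet transversality theorem \cite{G-G}, after a small perturbation the parallel pairs are finite in number, non-antipodal, non-degenerate and pairwise disjoint. This situation is stable under $C^2$-small perturbations.

The hypersurface $M$ divides $\Sigma$ into closed domains $W_+$ and $W_-$. A non-antipodal parallel pair $(x,y)$ has {\em type} $(i,j)$ if $\omega_1$ is positive on the vectors at $x$ that point into $W_i$, and $\omega_2$ is positive on the vectors at $y$ that point into $W_j$. If no parallel pair is antipodal, let $I_{ij}$ be the total index of $\omega$ at the ordered pairs of type $(i,j)$. By Lemma \ref{angle}, these numbers are constant in any deformation of $\Sigma$ and $M$ during which no parallel pair becomes antipodal.

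We shall use the {\em standard deformation} of $\Sigma$ to the unit sphere. In it, $\Sigma_\sigma$ is the ovaloid parameterized by $(1-\sigma)\nu^{-1}+\sigma\,{\rm Id}$, and the spherical image $\nu(M)$ stays fixed.

\begin{lemma}\label{sphere}
Let $\Sigma$ be the unit sphere, and assume that no parallel pair is antipodal. Set $d_i=\chi(W_i)$. Then
$$
I_{ii}=d_i^2+(-1)^nd_i-\chi(W_i\cap W_i^*),\qquad
I_{+-}=d_+d_--\chi(W_+\cap W_-^*).
$$
\end{lemma}

\pf We may assume that $M$ is generic. One has $\omega=df$ with $f=x\cdot y$. Apply Morse theory to $f$ on the manifold with corners $W_i\times W_j$. The critical points with $|f|<1$ all lie on the corner $M\times M$. Such a point changes the homotopy type of the sublevel set only if $f$ increases in both inward directions, that is, if it has type $(i,j)$. It then adds a cell whose dimension is the Morse index.

Since $M$ is transverse to $M^*$, the sublevel set just above $-1$ retracts onto a copy of $W_i\cap W_j^*$. The sublevel set just below $1$ is homotopy equivalent to $W_i\times W_j$ with the diagonal removed. Its Euler characteristic is $d_i(d_i+(-1)^n)$ if $i=j$, and $d_+d_-$ otherwise. The number $I_{ij}$ is the difference of these two Euler characteristics.
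\proofend

\begin{lemma}\label{small}
On any ovaloid, if $W_+\cap W_+^*=\emptyset$ and $d=\chi(W_+)$, then
$$
I_{++}=d^2+(-1)^nd,\qquad I_{--}=d^2-d,\qquad I_{+-}=(-1)^n(d^2-d).
$$
\end{lemma}

\pf Use the standard deformation and Lemma \ref{sphere}. One has $W_+\cap W_-^*=W_+$. The Euler characteristics of $W_-$ and $W_-\cap W_-^*$ are $2-d$ and $2-2d$ for odd $n$, and $d$ and $2d$ for even $n$.
\proofend

\begin{lemma}\label{lower}
A generic $M\subset\Sigma$ has at least $\chi(\chi-1)/2$ unordered parallel pairs.
\end{lemma}

\pf Only even $n$ needs a proof. Perturb $M$ so that no parallel pair is antipodal and $M$ is transverse to $M^*$. Besides the parallel pairs, $\omega|_{M\times M}$ vanishes on the diagonal and on the $(n-1)$-manifold of antipodal pairs. Along the diagonal its linearization is the Hessian of $-h(x-y,x-y)/2$, so the diagonal contributes $\chi$ to the Poincar\'e--Hopf sum.

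At an antipodal pair, write $\omega=(\nu(x)+\nu(y))\cdot(dx+dy)$. The map $\nu(x)+\nu(y)$ has rank $n+1$ by transversality, and $T_xM+T_yM=T_x\Sigma$. Hence the linearization of $\omega$ has rank $n+1$. The antipodal manifold therefore contributes the Euler number of a bundle of odd rank $n-1$, which is zero. Thus the signs of the ordered parallel pairs add up to $\chi^2-\chi$.
\proofend

For odd $n$, the numbers in Lemma \ref{small} can be made zero by letting $M$ cross its antipodal image.

\begin{lemma}\label{model}
Let $n\ge3$ be odd and let $B\subset\Sigma$ be open and non-empty. Then $M$ is isotopic to a hypersurface without antipodal parallel pairs, for which all $I_{ij}$ vanish and every parallel pair has an end in $B$.
\end{lemma}

\pf We may assume that $B$ is a ball disjoint from $B^*$. Cut $\Sigma$ by a 2-plane through a point of $B$ and its antipode. Between these two points, the section contains an arc $\kappa(t)$, $0\le t\le1$, from $B$ to $B^*$, with no parallel tangents. In particular, $\kappa\cap\kappa^*=\emptyset$.

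We first build a thin finger along $\kappa$, using the stretching argument of \cite{G-S}. Near the arc, parameterize $\Sigma$ as $(\kappa(t,\xi),\xi)\in\R^2\times\R^n$. Let $F$ be the disc $t=1-|\xi|^2/\delta^2$, $|\xi|\le\delta$. After the second factor is stretched by $1/\delta$, this disc converges smoothly, as $\delta\to0$, to the graph of $\xi\mapsto\kappa(1-|\xi|^2)$. The Gauss map of that graph is
$$
\xi\mapsto-2\dot\kappa(1-|\xi|^2)\otimes\xi.
$$
It is injective because $\kappa$ has no parallel tangents, and it is an immersion because $\dot\kappa$ and $\ddot\kappa$ are independent. Hence $F$ has no parallel pairs for small $\delta$. Close $F$ up inside $B$ so that it bounds a thin ball $V$ with $V\cap V^*=\emptyset$.

Let $y=\kappa(1)$ be the tip of $V$. Antipodes, types and signs are affine notions, so we may choose the Euclidean structure with $d\nu_y={\rm Id}$. Let $e\in T_y\Sigma$ be a normal vector of $\partial V$. Set $d=\chi(W_+)$ and $k=(d^2-d)/2$. Very close to $y^*\in B$, place $k$ disjoint 2-discs shaped like test tubes dipped into $V^*$. Each meets $V^*$ in a smaller disc, and along the crossing circle its spherical image has a tangent vector close to $e$.

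Put a small isotopic copy of $W_+$ in $B$, away from $V$, $V^*$ and the discs. Join this copy to $V$ and to each disc by an arc in $B\setminus V^*$, and thicken the arcs and the discs slightly. The result is isotopic to $W_+$, and we now denote it by $W_+$. Outside $B$ its boundary $M$ lies in $F$, so every parallel pair has an end in $B$.

At an antipodal pair, one tangent space of $\nu(M)$ is almost orthogonal to $e$, and the other almost contains $e$. In the standard deformation, the first is transformed by an operator close to the identity, and the second by a positive definite operator $R$. Since $Re\cdot e>0$, they never become parallel. Thus Lemma \ref{sphere} applies.

The set $W_+\cap W_+^*$ consists of $2k$ balls, and $M\cap M^*$ consists of copies of $S^1\times S^{n-2}$. Hence $\chi(W_i\cap M^*)=\chi(M\cap M^*)/2=0$. It follows that $\chi(W_+\cap W_-^*)=d-2k$ and $\chi(W_-\cap W_-^*)=2-2d+2k$. Therefore
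$$
I_{++}=I_{--}=-I_{+-}=d^2-d-2k=0.
$$
\proofend

\section{Construction of skew branes}\label{constr}

Throughout this section, $n\ge3$. Near a point $x$, write $\Sigma$ as the graph over $T_x\Sigma$ of a function $h_x(u,u)/2+C_x(u)+O(|u|^4)$, with $C_x$ cubic. A change of the transverse direction changes $C_x$ by a multiple of $h_x(u,u)$. Call a subspace of $T_x\Sigma$ {\em round} if the restriction of $C_x$ to it is divisible by that of $h_x$. Call $x$ {\em quadratic} if $T_x\Sigma$ is round.

Quadratic points form a closed set. By the classical theorem of Maschke, Pick and Berwald \cite[Ch.~II]{N-S}, a connected open set of quadratic points lies on a quadric.

\begin{proposition}\label{cancel}
Assume that no parallel pair of $M$ is antipodal and that each has a non-quadratic end. Then an arbitrarily $C^0$-small isotopy in $\Sigma$ takes $M$ to a generic hypersurface with exactly
$$
|I_{++}|/2+|I_{--}|/2+|I_{+-}|
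$$
unordered parallel pairs.
\end{proposition}

\noindent{\bf Proof of Theorems \ref{main} and \ref{side} from Proposition \ref{cancel}}. If $\Sigma$ is not an ellipsoid, it contains a small ball $B$ of non-quadratic points. For odd $n$, apply the proposition to the hypersurface of Lemma \ref{model}. For even $n$, move $W_+$ into $B$ by an isotopy. Then $\chi=2d$, and by Lemma \ref{small} the proposition leaves $2d^2-d=\chi(\chi-1)/2$ pairs. Lemma \ref{lower} shows that this number is minimal. Since $\chi$ is even, it vanishes only for $\chi=0$.

In Theorem \ref{side}, the three numbers of Lemma \ref{small} vanish exactly in the stated cases, and this proves necessity. Non-quadratic points are dense in $U$, so after a small perturbation all ends of parallel pairs are non-quadratic. The proposition then gives sufficiency.
\proofend

To prove the proposition, it suffices to remove two parallel pairs of the same type and opposite signs while creating no others.

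\subsection{Twisted pairs}

Call a pair $(x,y)\in\Sigma\times\Sigma$, $y\ne x,x^*$, {\em twisted} if $h_x$ and $h_y$ are not proportional on $H(x,y)$.

\begin{lemma}\label{round}
{\rm(a)} If $x$ is not quadratic and $2\le k\le n$, the round $k$-planes have codimension at least 2 in the Grassmannian of $T_x\Sigma$.

{\rm(b)} Let $Z$ be a submanifold of a transverse section of $\Sigma$ by a hyperplane parallel to $T_y\Sigma$. If $(x,y)$ is untwisted for all $x\in Z$, then the tangent spaces of $Z$ are round.
\end{lemma}

\pf (a) The 2-plane with an $h_x$-orthonormal basis $e_1,e_2$ is round if and only if $C_x(e_1+ie_2)=0$. The oriented 2-planes are thus identified with the points of the irreducible complex projective quadric $h_x=0$, and the round ones form a proper complex subvariety. Subspaces of round spaces are round, so counting flags gives the claim for all $k$.

(b) Give the hyperplane the Euclidean metric $h_y$. The tangent space of the section at $x$ is $H(x,y)$, and its second fundamental form is proportional to $h_x$. Thus $Z$ consists of umbilics. Near $x\in Z$, write the section in Cartesian coordinates as the graph of $\lambda|u|^2/2+C(u)+O(|u|^4)$. Up to $O(|u|^2)$, its metric is the identity and its second fundamental form is $\lambda\,{\rm Id}+C'''(u,\cdot,\cdot)$. Hence $C'''(u,\cdot,\cdot)=\ell(u)\,{\rm Id}$ for $u\in T_xZ$, with $\ell$ linear, and $6C(u)=\ell(u)|u|^2$ on $T_xZ$.
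\proofend

If $x$ is not quadratic, then $H(x,y)$ is not round for most $y$. By (b), applied to open pieces of the section, twisted pairs are dense among the pairs with a non-quadratic end. So we may perturb $M$ and assume from now on that its parallel pairs are twisted, non-degenerate and pairwise disjoint.

Suppose that $T_yM=H(x,y)$ and that the Hessian $S_2$ is non-degenerate. For $x'\in\Sigma$ near $x$, the height function in the direction $\nu(x')$ has a unique critical point $Y(x')\in M$ near $y$. Define
\begin{equation}\label{zeta}
\theta=\nu(Y(x'))\cdot dx',\qquad \zeta_{x'}=\ker\theta=T_{Y(x')}M.
\end{equation}
The parallel pairs near $(x,y)$ are the pairs $(x',Y(x'))$ such that $M$ is tangent at $x'$ to the hyperplane field $\zeta$. On $H(x,y)$ one has $dY=-S_2^{-1}h_x$. Therefore the matrix of $d\theta$ on this plane is, up to sign,
$$
\Omega=h_yS_2^{-1}h_x-h_xS_2^{-1}h_y.
$$
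If the pair is twisted, simultaneous diagonalization of $h_x$ and $h_y$ shows that $\Omega\neq0$ for almost all $S_2$. At a parallel pair, the linearization $L$ of $\theta|_M$ satisfies
\begin{equation}\label{schur}
L=S_1-h_yS_2^{-1}h_x,\qquad \det J=\det S_2\,\det L.
\end{equation}

\begin{lemma}\label{linear}
In each of the following affine spaces of square matrices, the sets $\det>0$ and $\det<0$ are non-empty and connected:

{\rm(a)} a space that is invariant under adding symmetric matrices and contains a non-symmetric matrix;

{\rm(b)} the space of matrices (\ref{J}) at a fixed twisted pair.
\end{lemma}

\pf The determinant is affine in each diagonal entry. Given a large $\Lambda$, we can therefore move these entries, one at a time, to $\pm\Lambda$ without decreasing $|\det|$. The diagonal now dominates, so the remaining entries can be moved to any fixed admissible values.

In case (a) we reach $\Lambda E+\Omega$, where $E$ is a diagonal matrix of signs and $\Omega$ is a fixed skew matrix, say with $\Omega_{12}\ne0$. Symmetric forms of a given signature make a connected set, so only the number of minus signs matters. For large $\Lambda$, the path
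$$
{\rm diag}(\sigma,\sigma,\pm\Lambda,\dots,\pm\Lambda)+\Omega,\qquad|\sigma|\le\Lambda,
$$
consists of invertible matrices, and it changes this number by 2.

In case (b), only the numbers $i_1,i_2$ of minus signs in $S_1,S_2$ matter. By (\ref{schur}), applied with $\Omega\ne0$, and by part (a), one can change $i_1$ by 2. The same holds for $i_2$. In a basis that diagonalizes $h_x$ and $h_y$, diagonal $S_1$ and $S_2$ split $J$ into $2\times2$ blocks with determinants $s_1s_2-\mu$, where $\mu>0$. The path $(s_1,s_2)=(\sigma,-\sigma)$ in one block replaces $(i_1,i_2)$ by $(i_1+1,i_2-1)$. Hence only the parity of $i_1+i_2$ matters.
\proofend

Call a curve $(x(t),y(t))$ {\em horizontal} if $\omega_1$ and $\omega_2$ both vanish on its velocity, that is, $\dot x,\dot y\in H(x,y)$.

\begin{lemma}\label{germ}
Let $p=(x,y)$ be a parallel pair. A $C^1$-small change of $M$ near $x$ and $y$, preserving the parallel pairs with their types and signs, achieves the following. The form $S_2$ has signature $(n-1,1)$. There is a horizontal curve in $M\times M$ through $p$, along which $T_{y(t)}M=H(x(t),y(t))$. For its velocity $(u,v)$ at $p$, one has $\Omega u\ne0$ and $h_x(u,v)\ne0$, and the covectors $h_xu$, $h_yu$ on $H(x,y)$ are independent.
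\end{lemma}

\pf Choose a germ at $y$ for which $S_2$ has this signature and $\Omega\ne0$. Almost every $u$, together with $v=-S_2^{-1}h_xu$, satisfies the last three conditions. Take a curve $x(t)$ tangent to $\zeta$ with initial velocity $u$, and set $y(t)=Y(x(t))$. Next choose a germ at $x$, tangent to $H(x,y)$, that contains this curve. The only restriction on $S_1$ is $L(u,u)=0$. Since $n\ge3$, we can give $\det J$ the sign of $p$.

By Lemma \ref{linear}(b), the old and the new matrices $J$ are joined by a path of invertible ones. Divide it into steps of size $\varepsilon$. At each step, replace the two germs by the next ones, using a cutoff at a very small scale $w$. This changes $M$ by $O(w)$ in the $C^1$-norm and by $O(\varepsilon+w)$ in the $C^2$-norm. For small $\varepsilon$ the derivative of $\omega$ near $p$ remains close to an invertible matrix, so $p$ remains the only zero there. For small $w$ no zeros appear elsewhere.
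\proofend

\subsection{Horizontal curves}

We first recall some standard facts on curves tangent to a distribution $D=\ker\omega_1\cap\ker\omega_2$ of corank 2; compare \cite{Gr}. A vector $X\in D$ is {\em regular} if $d\omega_1(X,\cdot)$ and $d\omega_2(X,\cdot)$ are independent on $D$. Call a point {\em generating} if $d\omega_1$ and $d\omega_2$ are independent on $D$, that is, if $D+[D,D]$ is the whole tangent space. At such a point almost all vectors of $D$ are regular, because two skew forms whose contractions with every vector are proportional are themselves proportional.

Tangent curves are the solutions of $\dot\Gamma=\sum u_j(t)X_j(\Gamma)$, where the fields $X_j$ span $D$. Their infinitesimal variations $Z$ are the solutions of
$$
\frac{d}{dt}\omega_i(Z)=d\omega_i(\dot\Gamma,Z),\qquad i=1,2.
$$
Near a time when $\dot\Gamma$ is regular, one may prescribe $\omega_i(Z)$ arbitrarily and solve for the component of $Z$ in $D$. Hence the endpoint depends submersively on changes of the $u_j$ supported near that time. By the implicit function theorem, {\em near a regular time one can splice $\Gamma$ to any nearby tangent curve}, by a small modification that depends smoothly on parameters.

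Suppose that regular vectors are dense in $D$ and that $\Gamma$ is regular near both ends. By splicing on both sides of a given $t$, we can move $\dot\Gamma(t)$ freely in $D$. By Baire's theorem, after a small perturbation the regular times are dense. The 1-jets of $\Gamma$ at any two times can then be moved freely and independently, so Sard's theorem gives the usual general position statements.

If $K\subset M$ is compact, a {\em perturbation off $K$} means a $C^\infty$-small perturbation of $M$ that vanishes to infinite order on $K$. The transversality theorems on $M\setminus K$ hold with such perturbations.

Let $K$ be a union of finitely many points and disjoint arcs. Let $O$ be the set of pairs in $(M\setminus K)^2$ that have a non-quadratic end and at which neither $\omega_1$ nor $\omega_2$ vanishes on $M\times M$. On $O$, the horizontal vectors form the distribution
$$
D=D_1\oplus D_2,\qquad D_1=T_xM\cap H(x,y),\quad D_2=T_yM\cap H(x,y).
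$$

\begin{lemma}\label{chow}
After a perturbation off $K$, generating points are dense in $O$, and any two points of $O$ are joined in $O$ by a piecewise smooth horizontal curve.
\end{lemma}

\pf The pairs with a non-quadratic end form a connected open subset of $(M\setminus K)^2$, since $M\setminus K$ is connected. If $\omega_1$ vanishes, then $\nu(y)$ lies on the great circle orthogonal to $T_xM$, and similarly for $\omega_2$. So we have removed a closed set of Hausdorff dimension at most $n+1\le2n-2$, and $O$ is connected.

The forms $d\omega_1$ and $d\omega_2$ vanish on each $D_i$, and on $D_1\times D_2$ they equal $-h_y$ and $h_x$. Thus a point is generating exactly when $h_x$ and $h_y$ are independent on $D_1\times D_2$. Both forms are non-zero there, since $D_1\cap D_2\ne0$.

Call a point of $O$ {\em exceptional} if it is twisted but not generating, or if $D_i$ is round at a non-quadratic end. Both conditions have codimension at least 2 in the space of pairs of 1-jets. For the second this is Lemma \ref{round}(a). For the first, suppose that $Q=h_x-\mu h_y\ne0$ vanishes on $D_1\times D_2$. Then $Q$ has rank at most $2<n$, which leaves finitely many values of $\mu$. If the rank is 1, one of the $D_i$ equals $\ker Q$, a condition of codimension $n-1$. If the rank is 2, both contain $\ker Q$, a condition of codimension $2(n-2)$.

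These conditions are semialgebraic in the subspaces and in the coefficients of $h$ and $C$. Stratifying them so that the projection to the coefficients has constant rank, we see that they lie in countably many submanifolds of codimension 2. By multijet transversality, we may assume that the same is true of the exceptional points in $O$.

Suppose that a submanifold of $O$ of codimension at most 1, whose tangent spaces contain $D$, has no generating points. Its non-exceptional points are dense in it and untwisted, so all its points are untwisted. Locally it contains the leaves of $D_1$, which are the level sets of $\nu(y)\cdot x$ on $M$ with $y$ fixed, and likewise the leaves of $D_2$. By Lemma \ref{round}(b), $D_1$ and $D_2$ are round. Hence all its points are exceptional, a contradiction.

In codimension 0, this proves that generating points are dense. By the orbit theorem \cite{Su}, the points accessible from a given point by piecewise smooth horizontal curves form an immersed submanifold whose tangent spaces contain $D+[D,D]$. Its codimension is at most 1, and we have just excluded codimension 1. So all orbits are open, and there is only one.
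\proofend

\begin{lemma}\label{curve}
Let $p$ and $q$ be disjoint parallel pairs. After a $C^1$-small change of $M$ that preserves the number, types and signs of the parallel pairs, there is a horizontal curve $(x(t),y(t))$ in $M\times M$, $-\tau\le t\le1+\tau$, passing through $p$ at $t=0$ and through $q$ at $t=1$, with the following properties. Here $H(t)=H(x(t),y(t))$.
\begin{enumerate}
\item[\rm(i)] The arcs $x(t)$ and $y(t)$ are embedded and disjoint, and contain no ends of other parallel pairs.
\item[\rm(ii)] $T_{x(t)}M\ne H(t)$ for $t\ne0,1$, and $T_{y(t)}M=H(t)$ outside a compact subset of $(0,1)$.
\item[\rm(iii)] At $t=0,1$, the form $S_2$ has signature $(n-1,1)$, and $\Omega\dot x\ne0$.
\item[\rm(iv)] For $t'\ne t$, the plane $H(t)$ is tangent to $\Sigma$ neither at $x(t')$ nor at $y(t')$.
\item[\rm(v)] There are only countably many pairs of points $a,a'$ of the arcs, with different parameters, such that $H(a,a')$ contains the tangent lines of the arcs at both points.
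\end{enumerate}
\end{lemma}

\pf Lemma \ref{germ} gives the curve for $|t|\le\tau$ and $|t-1|\le\tau$, with $\tau$ small. At $t=\tau$ there is a hyperplane $D_2\subset H(\tau)$, containing $\dot y$, on which $h_x\dot x$ and $h_y\dot x$ remain independent. Indeed, their common kernel is non-zero and does not contain $\dot y$, and it suffices that $D_2$ not contain this kernel. Tilt $M$ slightly about the arc near $y(\tau)$, so that $T_{y(\tau)}M\cap H(\tau)=D_2$. The velocity at $t=\tau$ is now regular. Do the same at $t=1-\tau$.

Apply Lemma \ref{chow}, with $K$ consisting of the four short arcs and the ends of the other parallel pairs. Prolong the two pieces of the curve a little into $O$, and join them by a piecewise smooth horizontal curve. Approximate its coefficients $u_j$ in $L^1$ by smooth ones, and absorb the error by splicing at a regular time.

Now put the curve in general position in $O$. The conditions $\dot x=0$ and $\dot y=0$ have codimension $n-1>1$. The coincidence of two points of the arcs has codimension $n>2$. This gives (i)--(iii).

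Finally, perturb the whole curve as a horizontal curve in $\Sigma\times\Sigma$, where its regular times are dense as well. The plane $H(t)$ is tangent to $\Sigma$ along a circle, which has codimension $n>2$, so general position gives (iv). By (iv), the equations $\nu(a')\cdot\dot a=\nu(a)\cdot\dot a'=0$ are two independent conditions on the velocities. Generically their solutions are isolated, which gives (v). A diffeomorphism of $\Sigma$, $C^\infty$-close to the identity, takes the old arcs with their planes $H(t)$ to the new ones. Applying it to $M$ preserves (i)--(iii).
\proofend

\subsection{Rotating a hypersurface about an arc}

From now on, $K$ is the union of the two arcs of Lemma \ref{curve}. Let $\gamma$ be one of them. An {\em element at $t$} is a hyperplane of $T_{\gamma(t)}\Sigma$ containing $\dot\gamma(t)$. It is {\em occupied} if it is also an element at some $t'\ne t$, or if it is tangent to $M$ at a point other than $x(t)$ and $y(t)$.

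Elements form an $n$-parameter family in the $2n$-dimensional Grassmannian. A perturbation off $K$ makes the Gauss map of $M\setminus K$ transverse to this family. By (v), {\em there are then only countably many occupied elements}. Since $n+2<2n$, such a perturbation also ensures that {\em no member of a given family of elements with at most two parameters is tangent to $M\setminus K$}.

\begin{lemma}\label{spiral}
Let $P_\sigma(t)$, $0\le\sigma\le1$, be a smooth family of elements, equal to $T_{\gamma(t)}M$ if $\sigma=0$ or if $t$ lies outside a compact interval $I\subset(0,1)$. Assume that the occupied elements are countable. For $t\in I$, assume that $P_1(t)$ is not occupied, and that no $P_\sigma(t)$ is tangent to $M$ at the point of the other arc with parameter $t$. Then an isotopy that fixes $\gamma$, supported arbitrarily close to $\gamma(I)$, makes $M$ tangent to $P_1(t)$ along $\gamma$. The resulting hypersurface has the same parallel pairs as $M$.
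\end{lemma}

\pf The elements at a given $t$ form a manifold of dimension $n-1\ge2$. So a small perturbation of the family avoids all occupied elements for $0<\sigma<1$ and $t$ interior to $I$. The occupied elements that remain in the family are tangent spaces of $M$. Since $\gamma(I)$ contains no ends of parallel pairs,
\begin{equation}\label{free}
P_\sigma(t)\ne T_aM,\qquad P_\sigma(t)\ne P_{\sigma'}(t')\qquad(t\in I,\ a\ne\gamma(t),\ t'\ne t).
\end{equation}

We rotate $M$ by a slow logarithmic spiral, as in \cite{Jo}. Choose coordinates $(t,\xi)\in\R\times\R^n$ near $\gamma$ in which $\gamma$ is the $t$-axis and $M$ is a hyperplane. By homotopy lifting, there are rotations $R(t,\sigma)$ of the $\xi$-space that take $P_0(t)$ to $P_\sigma(t)$ and equal the identity if $\sigma=0$ or $t\notin I$. Choose $\rho(r)\in[0,1]$, equal to 1 near 0 and to 0 for $r\ge\varepsilon$, with $|r\rho'(r)|\le\varepsilon$. Set
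$$
\Phi(t,\xi)=(t,R(t,\rho(|\xi|))\xi).
$$
This is a diffeomorphism, isotopic to the identity. Write $R_a$ for the rotation used at the point $a$. Then $d\Phi_a=1\oplus R_a+O(\varepsilon)$.

Let $a=(t,\xi)$ and $a'=(t',\xi')$ with $|\xi|\ge|\xi'|$. Since
$$
|\xi'|\,\bigl|\rho(|\xi|)-\rho(|\xi'|)\bigr|\le\varepsilon(|\xi|-|\xi'|),
$$
one has $\Phi(a)-\Phi(a')=d\Phi_a(a-a')+O(\varepsilon)|a-a'|$. Thus each short chord of $\Phi(M)$ is almost tangent to it at one end.

Suppose that, for arbitrarily small $\varepsilon$, a parallel pair of $\Phi(M)$ has an end in the support of $\Phi$. By Lemma \ref{angle}, the two ends stay a definite distance apart as $\varepsilon\to0$. In the limit we obtain a contradiction with (\ref{free}).
\proofend

We shall also change the 2-jet of $M$ along $\gamma(I)$, by adding any quadratic form in the directions transverse to $\gamma$, depending smoothly on $t$ and vanishing outside $I$. With a cutoff at a small scale this is a $C^1$-small change supported away from the ends of the parallel pairs, so it does not affect them.

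To choose these 2-jets we use a simple observation. Given an open subset of an affine bundle over an interval, two sections of it over adjacent subintervals can be joined into one if the fiber over the common point is connected.

\subsection{Cancelling two parallel pairs}

Let $p$ and $q$ have the same type and opposite signs, and take the curve of Lemma \ref{curve}.
\medskip

{\em Step 1: the sheet along $y(t)$}. Coorient $H(t)$ at $y(t)$ by $\omega_2$. Since $p$ and $q$ have the same type, one coorientation of $M$ agrees with it at both $t=0$ and $t=1$. The cooriented elements at a point form a simply connected sphere $S^{n-1}$, so $T_{y(t)}M$ is homotopic to $H(t)$ relative to the ends. By (iv), after a perturbation off $K$ no $H(t)$ is occupied. By (ii), no element at $y(t)$ equals $T_{x(t)}M$. Thus Lemma \ref{spiral} makes $T_{y(t)}M=H(t)$ for all $t$.

The Hessian $S_2(t)$ is now defined along the whole arc. It satisfies $S_2\dot y=\eta$, where $\eta=-h_x\dot x\ne0$, and otherwise we may choose it freely. The forms of signature $(n-1,1)$ satisfying this equation make a non-empty connected set. If $\eta(\dot y)\ne0$, they correspond to the forms of a fixed signature on $\ker\eta$. If $\eta(\dot y)=0$, they are those that are positive definite on $\ker\eta/\R\dot y$. So we can give $S_2(t)$ this signature for all $t$.

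Formula (\ref{zeta}) now defines $\theta$ and $\zeta$ near the whole arc $x(t)$, and $\zeta_{x(t)}=H(t)$. By (\ref{schur}), the zeros $x(0)$ and $x(1)$ of $\theta|_M$ have opposite indices. It remains to remove these two tangencies of $M$ with $\zeta$. Further perturbations off $K$ do not change the jets of $\zeta$ along the arc.
\medskip

{\em Step 2: coordinates along $x(t)$}. Choose coordinates $(t,\xi,z)\in\R\times\R^{n-1}\times\R$ in which the arc is the $t$-axis and $\theta$ is a positive multiple of $dz-\beta$. Here $\beta$ is a combination of $dt$ and the $d\xi_i$ that vanishes on the axis. Replace $z$ by $ze^{-\mu(t,\xi)}$, where $d\mu=\partial_z\beta$ along the axis. Then $\partial_z\beta$ vanishes on the axis too.

After a $t$-dependent rotation of the $\xi$-space, we may write $\xi=(s,v)\in\R\times\R^{n-2}$ so that $T_{x(t)}M$ has the equation
$$
\cos\varphi(t)\,dz=\sin\varphi(t)\,ds.
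$$
By (ii), we may take $0<\varphi<\pi$ on $(0,1)$. Since the types are equal, $\varphi(0)=\varphi(1)=0$. Since the pairs are non-degenerate, these zeros are simple, and the rotation is smooth across them.

The linear part of $\beta(\partial_t)$ along the axis has the form $c_0(t)s+c(t)\cdot v$. The covector $(c_0,c)$ is a non-zero multiple of $d\theta(\dot x,\cdot)$ on $H(t)$, so by (iii) it does not vanish at $t=0,1$. Apply a small generic constant rotation of the $\xi$-space to $M$ near the arc, and rotate the coordinates with it. By Sard's theorem, we may then assume that $c(0),c(1)\ne0$, and that $c=0\ne c_0$ only at isolated points. Thus $c_0$ takes only countably many values on the compact set
$$
Z=\{t\in[0,1]: c(t)=0\}\subset(0,1).
$$

Wherever $M$ is a graph $z=F(t,s,v)$ near the axis, one has $F=b(t)s+O(|\xi|^2)$ with $b=\tan\varphi$. Its tangencies with $\zeta$ are the zeros of $dF-\beta$. On the axis, the $ds$-component of this form is $b(t)$. The $dt$- and $dv$-components together equal $A(t)\xi+O(|\xi|^2)$, where
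\begin{equation}\label{A}
A(t)=\begin{pmatrix}b'-c_0&-c\\ F_{sv}-\partial_s\beta_v&F_{vv}-\partial_v\beta_v\end{pmatrix}
\end{equation}
and $\beta_v$ denotes the $dv$-components of $\beta$. At $t=0,1$, the Jacobian of $dF-\beta$ equals $-b'\det A$. The indices are opposite and $b'(0)>0>b'(1)$. Hence {\em $\det A(0)$ and $\det A(1)$ have the same sign}.
\medskip

{\em Step 3: making $b$ small}. There is $m>0$ such that no element $dz=k\,ds$ at $t$ with $|k|\le m$ is tangent to $\Sigma$ at $x(t')$, $t'\ne t$. For $t'$ near $t$ this is Lemma \ref{angle}, and for other $t'$ it follows from (iv) by compactness. Also, by (iv) and Step 1, no element at $t$ is tangent to $M$ at $y(t')$, $t'\ne t$. So, after a perturbation off $K$, none of the elements with $|k|\le m$ is occupied. We take $m$ so small that, near the axis, short chords of any graph of slope at most $2m$ make angles less than $\theta_0$ with its tangent spaces.

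Decrease $\tau$ so that, outside $(0,1)$, one has $|b|<m/2$ and $A$ is invertible. Fix a cutoff $\rho(t)\in[0,1]$, equal to 1 on $[0,1]$ and supported in $(-\tau,1+\tau)$. Choose $0<g<m/2$ with
\begin{equation}\label{g}
g\,|\rho'(t)|\,\|A(t)^{-1}\|<1/2\qquad\text{for }t\notin(0,1).
\end{equation}
Now choose a new function $b$, equal to $\tan\varphi$ outside a compact subset of $(0,1)$, such that $0<b<g$ on $(0,1)$ and $b'\ne c_0$ on $Z$. For instance, near $Z$ one may take $b=\varepsilon t$ with a small $\varepsilon\notin c_0(Z)$.

Linear interpolation between the angles $\varphi$ and $\arctan b$ avoids $H(t)$ for $0<t<1$. By Lemma \ref{spiral}, we may assume that $M$ is a graph along the whole arc, with this new $b$.
\medskip

{\em Step 4: making $A$ invertible}. Over $(0,1)$, away from the ends, $F_{sv}$ and $F_{vv}$ are at our disposal. Consider the choices for which $\det A$ has the sign of $\det A(0)$.

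If $c(t)\ne0$, they form a non-empty connected set. Indeed, take $c$ along the first basis vector, and use a column operation to make the first entry of (\ref{A}) zero. Then $\det A$ is a fixed non-zero multiple of the determinant of $F_{vv}-\partial_v\beta_v$ with its first column replaced by an arbitrary vector. The claim is clear for $n=3$, and follows from Lemma \ref{linear}(a) for $n>3$.

On a component of $Z$, the function $b'-c_0$ has constant sign. So a large constant $F_{vv}$ of suitable signature works on a neighborhood of this component, whose endpoints may be taken outside $Z$. Joining finitely many such choices at points outside $Z$, we make $A(t)$ invertible for all $t$. Perturb $M$ off $K$ once more, so that the elements with $|k|\le m$ are again unoccupied.
\medskip

{\em Step 5: removing the tangencies}. This step resembles the elimination lemma of contact topology \cite{Gi}. Let $\psi$ be a compactly supported even function with values in $[0,1]$, equal to 1 near 0, with $|(s\psi(s))'|\le1$. For small $w>0$, replace $F$ by
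$$
\widetilde F=F-g\,\rho(t)\,s\,\psi(s/w^3)\,\psi(|v|/w).
$$
The $t$-derivative of the new term is at most $g|\rho'||\xi|$ in absolute value. Its $v$-derivative is $O(w^2)$, and vanishes unless $|v|$ is comparable to $w$. Also $\widetilde F=O(|\xi|)$, and $\partial_z\beta=0$ on the axis. Thus, uniformly in $w$, the $dt$- and $dv$-components of $d\widetilde F-\beta$ differ from $A(t)\xi$ by at most
$$
g|\rho'(t)|\,|\xi|+O(|\xi|^2).
$$
Since $\rho'=0$ on $[0,1]$ and (\ref{g}) holds elsewhere, for small $w$ these components vanish in the modified region only if $\xi=0$. There the $ds$-component equals $b(t)-g\rho(t)$, which is negative for all $t$. So the modified region has no tangencies with $\zeta$, and the pairs $p$ and $q$ have disappeared.

Suppose that, for arbitrarily small $w$, some parallel pair has an end in the modified region. Along a subsequence, this end tends to a point $x(t)$, and its tangent space tends to an element $dz=k\,ds$ with $|k|\le m$. The other end cannot tend to $x(t)$, by the choice of $m$ and Lemma \ref{angle}. Since the limit element is not occupied, the other end tends to $y(t)$. But then the first end is a tangency with $\zeta$, a contradiction.

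All the other parallel pairs have only been moved slightly, so they keep their types and signs and still satisfy our assumptions. Every modification was an arbitrarily $C^0$-small isotopy. Repeating the construction proves Proposition \ref{cancel}.
\proofend

\begin{remark}
{\rm On the round sphere no pair is twisted, and $x\cdot y$ is constant along horizontal curves. Thus both Lemma \ref{linear}(b) and Lemma \ref{chow} fail there. Off quadrics, these two lemmas remove the two invariants that Morse theory attaches to a parallel pair besides its sign: the Morse index and the critical value.}
\end{remark}

\section{Non-closed 1-forms without zeros}\label{forms}

We now prove Theorem \ref{oneform}. The statement is akin to the displacement theorems of Laudenbach and Sikorav \cite{L-S} and Polterovich \cite{Po} for non-Lagrangian submanifolds. The disjoint transversals below are the ones familiar from Wilson's construction of plugs \cite{Wi}.

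In dimension 2, the manifold is a circle bundle over the circle. Since $d\alpha\not\equiv0$, after an isotopy $\alpha$ has non-zero integral over some fiber. Adding an exact form, we make $\alpha$ non-zero along this fiber and the nearby ones. Let $f$ be a function on the base whose critical points all lie under these fibers. Then $\alpha+\Lambda\,df$ has no zeros for large $\Lambda$.

In dimension at least 3, let $X$ be a nowhere vanishing vector field with flow $\phi_s$. There are finitely many disjoint closed transverse discs whose interiors meet every sufficiently long orbit segment. To find them, cover the manifold by finitely many flow boxes and treat these in turn. Each orbit segment of a box crosses a small disc, contained in a slice of the box, that misses the discs already chosen. Finitely many such discs suffice, and they can be put in different slices.

Thicken the discs to disjoint flow boxes with coordinates $(t,w)$ and $X=\partial_t$. By the disc theorem, a diffeomorphism takes all the boxes to small coordinate boxes near a point where $d\alpha\ne0$. Replacing $\alpha$ by its pullback, we may assume that $d\alpha(\partial_{w_1},\partial_{w_2})>0$ in each box. Let $\rho\ge0$ be a $C^1$-small function, supported inside the boxes and positive on the discs. Then
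$$
\Phi_N(t,w)=\bigl(t,\;w+\rho(t,w)(\cos Nt,\sin Nt,0,\dots,0)\bigr)
$$
is a diffeomorphism for every $N$.

One has $\Phi_N^*\alpha(X)=Na(t,w,Nt)+O(1)$, where $a$ is $2\pi$-periodic in the last variable and vanishes where $\rho=0$. Its mean $\bar a(t,w)$ is $1/2\pi$ times the integral of $\alpha$ over a circle of radius $\rho$. By Stokes' theorem, $\bar a\ge0$, and $\bar a>0$ on the discs. Set
$$
G_N=\int_0^{Nt}(a(t,w,s)-\bar a(t,w))\,ds,\qquad \beta=\Phi_N^*\alpha-dG_N.
$$
Then $\beta(X)=N\bar a+O(1)$. Hence, for a fixed large $T$ and all large $N$, the average of $\beta(X)$ over every orbit segment of length $T$ is positive. This average equals $(\beta+df)(X)$, where
$$
f=\frac1T\int_0^T(T-s)\,\beta(X)\circ\phi_s\,ds.
$$
So $\beta+df$ has no zeros, and its pullback by $\Phi_N^{-1}$ differs from $\alpha$ by an exact form.
\proofend

\begin{remark}
{\rm In \cite{T-T}, the operator denoted $A_{ev}$ is inverted under the assumption that the ovaloid is close to a sphere. This operator is an average of two positive definite ones, so the reduction of the cylinder conjecture to Theorem \ref{oneform} holds for every ovaloid in $\R^{2k}$, $k\ge2$. The case $k=1$ is in \cite{G-S}.}
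\end{remark}

\end{document}
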